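\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A One-Step Criterion for Singular Stochastic Burgers]{A One-Step Criterion for the Gaussian Structure of the Singular Stochastic Burgers Equation}
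\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic stochastic Burgers equation with a forcing that is smoother, by any amount, than the derivative of space-time white noise. Mattingly, Romito and Su proved that its law at a fixed time, given survival, has a density with respect to the law of the linear equation. Their proof splits the noise and the solution into levels, whose number is unbounded as the forcing gets rougher. We give a short, self-contained proof that uses one change of measure and no levels. Time is cut into steps, and the nonlinear increment of each step is absorbed by the noise during the next one. The same coupling gives the reverse absolute continuity, so the two laws are equivalent.
\end{abstract}
\maketitle

\section{Introduction}

In finite dimensions, a non-degenerate noise makes the null sets of a diffusion insensitive to its drift. For a stochastic PDE, null sets can be decided at arbitrarily small scales, and it is a real question whether the nonlinearity is still visible there. When it is not, the Gaussian law of the linear equation serves as a reference measure for the nonlinear dynamics. Here we consider this question for the stochastic Burgers equation, including the regime where the solution is only a distribution.

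Girsanov's theorem answers the question on path space when the drift is regular enough \cite{DPZ14}. At a fixed time less is needed. Da Prato and Debussche \cite{DPD04} obtained results of this kind through invariant measures. Mattingly and Suidan \cite{MS05,MS08} introduced the time-shifted Girsanov method, in which the drift is carried to a later time by the heat flow, and thereby smoothed, before it is removed. More recently, Coe, Hairer and Tolomeo \cite{CHT25} extended that method to compare two nonlinear equations whose drifts are defined at each time. Hairer, Kusuoka and Nagoji \cite{HKN24} gave conditions for singularity, and Gu and Komorowski \cite{GK26} proved absolute continuity for the invariant measure of the KPZ equation with an added potential.

The theorem that concerns us is due to Mattingly, Romito and Su \cite{MRS22}, and we know of no other proof of it. The difficulty is that, for rough forcing, the Burgers drift has no meaning at a fixed time, so there is nothing to shift. In \cite{MRS22} the noise is therefore divided into independent pieces of increasing regularity, which drive a hierarchy of equations. The Cameron--Martin theorem is applied conditionally at each level, and the time shift is applied to a remainder. The number of levels tends to infinity as the forcing approaches that of the KPZ equation.

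Our observation is that one can shift the \emph{increments} of the Duhamel integral instead of its integrand. These exist whenever the solution does. The theorem then reduces to one estimate on one short time step, which comes out of the contraction argument that constructs the solution. The noise is never split, and the Girsanov drift obeys a deterministic bound. The only nonlinear Gaussian terms are one quadratic and one cubic expression, which we bound by a sign symmetry and two convergent series.

Several ingredients are borrowed. Delaying the drift is the idea of \cite{MS05}. Spreading an impulse evenly over an interval is the device behind the Bismut--Elworthy--Li formula, and is used in \cite{MRS22} to change the initial condition. Steering one process towards another and paying for the control by Girsanov's theorem is the principle of generalized couplings, as in \cite{KS20}. The expansion that defines the solution is the one of Da Prato and Debussche \cite{DPD02}, taken one term further as in \cite{Hai13,GP17}. The Gaussian terms in it are well known \cite{GP17,MRS22}. We construct them again so that no result on singular equations has to be quoted.

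\vspace{1em}
\noindent\textbf{Outline of Paper: }
The theorem is stated in Section~\ref{sec:main} and the argument is previewed in Section~\ref{sec:ideas}. Section~\ref{sec:prelim} lists the standard facts we use and defines the solution. Section~\ref{sec:criterion} proves a general criterion for equivalence, and Section~\ref{sec:step} verifies it for the Burgers equation. The two lemmas behind the definition of the solution are proved in Appendices~\ref{app:gauss} and~\ref{app:fixed}.

\section{Main Result}\label{sec:main}

Let $\T=\R/2\pi\Z$ and $A=-\partial_x^2$. Let $W$ be a cylindrical Brownian motion on the mean-zero functions in $L^2(\T)$, with completed filtration $(\Fc_t)$. We compare the equations
\begin{align}
 du_t+Au_t\,dt&=\partial_x(u_t^2)\,dt+Q\,dW_t,\label{eq:burgers}\\
 dz_t+Az_t\,dt&=Q\,dW_t.\label{eq:OU}
\end{align}
As in \cite{MRS22}, the operators $Q$ and $A$ share an orthonormal eigenbasis, and $A^{-\alpha}QQ^*$ and its inverse are bounded for some $\alpha<1$. Thus $Q$ commutes with $e^{-tA}$, and $\|Q^{-1}f\|_{L^2}$ is comparable to $\|f\|_{H^{-\alpha}}$ for mean-zero $f$.

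A solution of \eqref{eq:burgers} means the limit of the classical solutions obtained by mollifying the noise in space. It is constructed in Proposition~\ref{prop:solution}. At positive times before its explosion time $\tau$, it lies in the Besov--H\"older space $\Cc^r$ for every $r<\frac12-\alpha$. From time $\tau$ on it is sent to a cemetery state $\dagger$. We write $\mu\sim\nu$ when two measures have the same null sets.

\begin{theorem}\label{thm:main}
Let $\alpha<1$ and $T>0$, and let $u_0,z_0\in\Cc^\gamma$ have mean zero, where $\gamma>-1$. Then $p_T=\Pb(\tau>T)$ is positive and
\[
 \Law(u_T\mid\tau>T)\sim\Law(z_T).
\]
Equivalently, $\Law(u_T)\sim p_T\Law(z_T)+(1-p_T)\,\mathrm{Dirac}_\dagger$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{MRS22}. The formula in that theorem asserts absolute continuity with respect to the Gaussian law, which is the direction proved there in the singular range. The sentence accompanying it speaks of equivalence. We prove both directions.
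\end{remark}

\section{Central Ideas of the Proof}\label{sec:ideas}

For $s<t<\tau$, define the \emph{nonlinear increment}
\begin{equation}\label{eq:N}
 N_{s,t}=u_t-e^{-(t-s)A}u_s-\int_s^te^{-(t-r)A}Q\,dW_r.
\end{equation}
It is known at time $t$. The linear equation can therefore catch up with it during a later interval $[t,t+\delta]$, by means of the adapted forcing $r\mapsto\delta^{-1}e^{-(r-t)A}N_{s,t}$. The Girsanov cost of this forcing is at most $\delta^{-1}\|Q^{-1}N_{s,t}\|_{L^2}^2$. If
\begin{equation}\label{eq:goal}
 \|Q^{-1}N_{s,t}\|_{L^2}\le(t-s)^{\frac12+\eps},
\end{equation}
then the costs are summable along steps that shrink geometrically towards $T$. The forced linear equation is always one step behind $u$, and at time $T$ the two meet.

Power counting suggests why \eqref{eq:goal} should hold. If $u$ has regularity $-\rho<0$, its size at spatial scale $\sqrt\delta$ is $\delta^{-\rho/2}$. Squaring, differentiating and integrating for a time $\delta$ gives $\delta^{1/2-\rho}$, and $Q^{-1}$ contributes $\delta^{\alpha/2}$. So we need $\rho<\alpha/2$, while the noise requires $\rho>\alpha-\frac12$. These conditions are compatible exactly when $\alpha<1$.

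\section{Preliminaries}\label{sec:prelim}

\subsection{Standard estimates}

Let $\Cc^r$ be the closure of the smooth functions in $B^r_{\infty,\infty}(\T)$, with norm $\|\cdot\|_r$. The following facts can be found in \cite[Chapter 2]{BCD11} and \cite{GIP15}.

We have $\Cc^r\subset H^s$ for $r>s$. For $r>0$, the space $\Cc^r$ is an algebra and $\Cc^r\subset C(\T)\subset\Cc^0$. The operator $\partial_x$ maps $\Cc^r$ to $\Cc^{r-1}$. The operator $(1+A)^{s/2}$ maps $\Cc^r$ to $\Cc^{r-s}$, as does $A^{s/2}$ on mean-zero distributions. The heat semigroup is strongly continuous on each $\Cc^r$, and
\begin{equation}\label{eq:heat}
 \|e^{-tA}f\|_{r'}\lesssim t^{(r-r')/2}\|f\|_r,\qquad r\le r',\quad 0<t\le1.
\end{equation}
When $r<r'=0$, the left side may be replaced by the $L^\infty$ norm. For $0<a<\rho$, multiplication extends continuously to $\Cc^{-a}\times\Cc^\rho$, and Bony's paraproduct $\prec$ is a bilinear map with
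\begin{equation}\label{eq:bony}
 \|g\prec f\|_{-a}\lesssim\|f\|_{-a}\|g\|_{L^\infty},\qquad
 \|fg-g\prec f\|_{\rho-a}\lesssim\|f\|_{-a}\|g\|_\rho.
\end{equation}

We also use two probabilistic facts. The first is hypercontractivity \cite[Theorem 5.10]{Jan97}: on Gaussian polynomials of bounded degree and their $L^2$ limits, all $L^p(\Omega)$ norms with $2\le p<\infty$ are equivalent. By Minkowski's inequality this also holds for Hilbert-valued polynomials. The second is Kolmogorov's criterion. Suppose the increments of a continuous field on $[0,T]\times\T$ over distance $d$ have $L^p(\Omega)$ norm at most $C_pLd^{\kappa}$ for every $p$. Then its H\"older seminorm of order $\kappa/2$ has $L^p(\Omega)$ norm at most $C_p'L$ for every $p$.

\subsection{The Gaussian terms}

We fix exponents once and for all:
\begin{equation}\label{eq:exponents}
\begin{aligned}
 &\text{if }\tfrac12\le\alpha<1:&&\alpha-\tfrac12<a<\rho<\tfrac\alpha2,&&\sigma=-\rho;\\
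 &\text{if }\alpha<\tfrac12:&&0<a<\rho<\tfrac12,&&\max(0,-\alpha)<\sigma<\tfrac12-\alpha.
\end{aligned}
\end{equation}
Our state space $E$ is the mean-zero subspace of $\Cc^\sigma$. Set $\Xc=\Cc^{-a}\times C(\T)\times\Cc^{-a}$ and
\[
 Z_t=\int_0^te^{-(t-s)A}Q\,dW_s,\qquad I(f)_t=\int_0^te^{-(t-s)A}\partial_xf_s\,ds.
\]
To mollify the noise, multiply its $k$-th Fourier mode by $\psi(\lambda k)$, where $\psi$ is real, even, smooth and compactly supported, with $\psi(0)=1$. Let $Z^\lambda$ be the resulting stochastic convolution and let $Y^\lambda=I((Z^\lambda)^2)$. The next lemma is proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Gaussian terms]\label{lem:gauss}
Let $\frac12\le\alpha<1$ and $\alpha-\frac12<a<\frac\alpha2$. As $\lambda\to0$, the triple $(Z^\lambda,Y^\lambda,Z^\lambda Y^\lambda)$ converges in $L^p(\Omega;C([0,T];\Xc))$, for all finite $p$ and $T$, to a limit $(Z,Y,V)$ that does not depend on $\psi$. There is $\theta>0$ such that, for $t\le1$ and $2\le p<\infty$,
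\begin{equation}\label{eq:Ysmall}
 \EE\|Y_t\|_{L^\infty}^p\lesssim_p t^{\theta p},\qquad
 \EE\|Y_t\|_{H^{-\alpha}}^p\lesssim_p t^{(\frac12+\theta)p}.
\end{equation}
\end{lemma}

When $\alpha<\frac12$ we only need that $Z^\lambda\to Z$ in $L^p(\Omega;C([0,T];E))$. This follows from the lemma, with $a$ small, applied to the operator $A^{(1/2-\alpha)/2}Q$, whose exponent is $\frac12$.

\subsection{The solution}

Define
\[
 \XX=(X,Y,V)=\begin{cases}(Z,Y,V)\text{ from Lemma~\ref{lem:gauss}}&\text{if }\alpha\ge\frac12,\\ (0,Z,0)&\text{if }\alpha<\frac12,\end{cases}
\]
and define $\XX^\lambda$ in the same way from the mollified noise. For mollified noise, the substitution $u=X+Y+w$ turns the mild form of \eqref{eq:burgers} into
\begin{equation}\label{eq:w}
 w_t=e^{-tA}u_0+I\big(2V+2Xw+(Y+w)^2\big)_t.
\end{equation}
This equation still makes sense in the limit. The following deterministic lemma is proved in Appendix~\ref{app:fixed}.

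\begin{lemma}[The remainder]\label{lem:fixed}
Let $\rho\le b<1$, $u_0\in\Cc^{-b}$ and $\XX\in C(\R_+;\Xc)$. Equation \eqref{eq:w} has a maximal solution $w\in C([0,\tau);\Cc^{-b})\cap C((0,\tau);\Cc^\rho)$ with $\tau>0$. It is unique among solutions for which the norm \eqref{eq:norm} is finite for small $\delta$. Moreover:
\begin{enumerate}
\item If $\tau<\infty$, then $\|w_t\|_r\to\infty$ as $t\uparrow\tau$, for every $r\in(-1,\rho]$.
\item As functions of $(u_0,\XX)$, the time $\tau$ is lower semicontinuous and $w$ is continuous, locally uniformly in time in the two spaces above.
\item There is $c>0$ with the following property. Let $\delta\le1$, and let $M\ge1$ bound both $\|u_0\|_{-b}$ and $\sup_{t\le1}\|\XX_t\|_\Xc$. If $M\delta^{(1-b)/2}\le c$, then $\tau>\delta$ and
\begin{equation}\label{eq:wsmall}
 \|w_\delta-e^{-\delta A}u_0\|_r\lesssim M^2\delta^{\frac{1-r}2-b},\qquad-1\le r\le\rho.
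\end{equation}
\end{enumerate}
\end{lemma}

When $\alpha<\frac12$ and $u_0\in E$ there is a more direct bound, since $\Cc^\sigma$ is an algebra. By \eqref{eq:heat},
\begin{equation}\label{eq:classical}
 \|I(fg)_t\|_r\lesssim t^{\frac{1+\sigma-r}2}\sup_{s\le t}\|f_s\|_\sigma\|g_s\|_\sigma,\qquad\sigma-1\le r\le\sigma,\quad t\le1.
\end{equation}
Suppose that $M$ bounds $\|u_0\|_E$ and $\sup_{t\le1}\|Z_t\|_E$, and that $M\delta^{1/2}$ is small. Taking $r=\sigma$ shows that $u\mapsto e^{-tA}u_0+I(u^2)+Z$ is a contraction on a ball of radius $CM$ in $C([0,\delta];E)$. By uniqueness its fixed point is $Z+w$.

\begin{proposition}[Local solutions]\label{prop:solution}
Let $u_0\in\Cc^\gamma$ have mean zero, with $\gamma>-1$. Choose $b\in[\rho,1)$ with $-b\le\gamma$ and set $u=X+Y+w$ on $[0,\tau)$.
\begin{enumerate}
\item The solutions with mollified noise converge to $u$ in probability in $\Cc^{-\rho}$, locally uniformly on $(0,\tau)$.
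\item The time $\tau$ is a positive stopping time. The process $u$ is adapted and is continuous in $E$ on $(0,\tau)$, and on $[0,\tau)$ if $u_0\in E$. If $\tau<\infty$, then $\|u_t\|_r\to\infty$ as $t\uparrow\tau$, for every $r\in(-1,\sigma]$.
\item For each $s>0$, almost surely on $\{s<\tau\}$, the process $u_{s+\cdot}$ is the solution started at $u_s$ and driven by $W_{s+\cdot}-W_s$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:solution}]
Parts (1) and (2) follow from the two lemmas, except for continuity in $E$ when $\alpha<\frac12$. At time zero this was shown above. For positive times, suppose $u$ is continuous in $\Cc^r$ on $(0,\tau)$ for some $r\in(0,\sigma]$, as it is for $r=\min(\rho,\sigma)$. Then so is $u^2$. Duhamel's formula from a positive time and \eqref{eq:heat} show that $w=u-Z$ is continuous in $\Cc^{r+1/2}$ on $(0,\tau)$. After finitely many repetitions we reach $r=\sigma$.

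For mollified noise, (3) is uniqueness of classical solutions. Let $\lambda\to0$ along a sequence for which $\XX^\lambda$ converges almost surely, both for $W$ and for $W_{s+\cdot}-W_s$. By Lemma~\ref{lem:fixed}(2), the two processes in (3) agree while both exist. Each ceases to exist only when its norm blows up, so their lifetimes also agree.
\end{proof}

\begin{remark}
By (1) and (2), neither $u$ nor $\tau$ depends on the exponents chosen, and $\sigma$ may be taken arbitrarily close to $\frac12-\alpha$. The Borel sets of every $\Cc^r$ are generated by the Fourier coefficients, so the choice of state space does not affect Theorem~\ref{thm:main}. The solution also has the same law as the one in \cite{MRS22}: the singular products there are limits under the same mollification, and the mollified levels add up to a classical solution of \eqref{eq:burgers}.
\end{remark}

\section{Equivalence of Measures from a Single Step}\label{sec:criterion}

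This section does not use the form of the nonlinearity. Let $\tau>0$ be a stopping time, and let $u$ be any adapted process that is continuous in $E$ on $[0,\tau)$, with $u_0$ deterministic. Assume that $\|u_t\|_E\to\infty$ as $t\uparrow\tau$ whenever $\tau<\infty$. Given $\eps>0$, and with $N_{s,t}$ as in \eqref{eq:N}, we call the step $[s,t]$ \emph{good} on the event
\[
 G_{s,t}=\Big\{t<\tau,\quad\|N_{s,t}\|_E\le1,\quad\|Q^{-1}N_{s,t}\|_{L^2}\le(t-s)^{\frac12+\eps}\Big\}\in\Fc_t.
\]

\begin{theorem}[One-step criterion]\label{thm:criterion}
Suppose that there is $\eps>0$ and, for every $R$, a number $\bar\delta(R)\in(0,1]$ such that
\begin{equation}\label{eq:hyp}
 \Pb(G_{s,s+\delta}^c\mid\Fc_s)\le\delta^4\quad\text{a.s.\ on }\{s<\tau,\ \|u_s\|_E\le R\}
\end{equation}
for all $s\ge0$ and $0<\delta\le\bar\delta(R)$. Let $z$ solve \eqref{eq:OU} with $z_0=u_0$. Then, for every $T>0$,
\[
 \Pb(u_T\in\cdot\,,\ \tau>T)\sim\Law(z_T).
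\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $\eta>0$. By continuity of paths we can choose $R$ such that
\begin{equation}\label{eq:R}
 \Pb\Big(\tau>T,\ \sup_{t\le T}\|u_t\|_E>R\Big)\le\eta,\qquad
 \Pb\Big(\sup_{t\le T}\|z_t\|_E>R-1\Big)\le\eta.
\end{equation}
Let $t_n=T(1-q^n)$ and $\delta_n=t_{n+1}-t_n$, where $q\in[\frac12,1)$ is so close to $1$ that $\delta_0\le\bar\delta(R)$ and $eT\delta_0\le\eta$. Write $N_n=N_{t_n,t_{n+1}}$, $G_n=G_{t_n,t_{n+1}}$ and $G=\bigcap_{n\ge0}G_n$.

\smallskip
\emph{Step 1: the change of measure.} Define a predictable process $h$ by $h=0$ on $[0,t_1]$ and
\[
 h_s=\delta_{n+1}^{-1}\,e^{-(s-t_{n+1})A}N_n\one_{G_n},\qquad t_{n+1}<s\le t_{n+2},\quad n\ge0.
\]
By the definition of $G_n$,
\begin{equation}\label{eq:cost}
 \int_{t_{n+1}}^{t_{n+2}}\|Q^{-1}h_s\|_{L^2}^2\,ds\le\frac{\delta_n^{1+2\eps}}{\delta_{n+1}}\le2\delta_n^{2\eps}.
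\end{equation}
These bounds are deterministic and summable. Hence
\[
 D_t=\exp\Big(-\int_0^t\langle Q^{-1}h_s,dW_s\rangle-\frac12\int_0^t\|Q^{-1}h_s\|_{L^2}^2\,ds\Big)
\]
is a positive martingale on $[0,T]$, and $\tP=D_T\Pb$ is equivalent to $\Pb$. By Girsanov's theorem \cite[Theorem 10.14]{DPZ14}, $W+\int_0^\cdot Q^{-1}h_s\,ds$ is a cylindrical Brownian motion under $\tP$. So the law under $\tP$ of
\[
 \zeta_t=e^{-tA}u_0+\int_0^te^{-(t-s)A}(h_s\,ds+Q\,dW_s)
\]
is the law of $z$ under $\Pb$. In particular $\zeta$ is continuous in $E$ on $[0,T]$.

\smallskip
\emph{Step 2: the two processes meet.} We claim that
\begin{equation}\label{eq:lag}
 u_{t_{n+1}}-\zeta_{t_{n+1}}=N_n\quad\text{on }G_0\cap\dots\cap G_n.
\end{equation}
For $n=0$ this is \eqref{eq:N}. If it holds for $n$, then on $G_0\cap\dots\cap G_{n+1}$,
\[
 u_{t_{n+2}}-\zeta_{t_{n+2}}
 =e^{-\delta_{n+1}A}N_n+N_{n+1}-\int_{t_{n+1}}^{t_{n+2}}e^{-(t_{n+2}-s)A}h_s\,ds=N_{n+1}.
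\]
On $G$ we have $\tau\ge T$, and \eqref{eq:lag} shows that $\|u_{t_n}\|_E$ stays bounded. This rules out $\tau=T$. Also $N_n\to0$ in $H^{-\alpha}$ on $G$. Therefore
\begin{equation}\label{eq:meet}
 \tau>T\quad\text{and}\quad u_T=\zeta_T\qquad\text{a.s.\ on }G.
\end{equation}

\smallskip
\emph{Step 3: bad steps are rare under both measures.} Let
\[
 B_n=\{t_n<\tau,\ \|u_{t_n}\|_E\le R\}\setminus G_n\in\Fc_{t_{n+1}}.
\]
By \eqref{eq:hyp}, $\Pb(B_n\mid\Fc_{t_n})\le\delta_n^4$. The cost \eqref{eq:cost} of any one step is at most $2$, so $\EE[(D_{t_{n+1}}/D_{t_n})^2\mid\Fc_{t_n}]\le e^2$. By the Cauchy--Schwarz inequality,
\[
 \tP(B_n\mid\Fc_{t_n})=\EE\big[\one_{B_n}D_{t_{n+1}}/D_{t_n}\mid\Fc_{t_n}\big]\le e\,\delta_n^2.
\]
Thus $\bigcup_nB_n$ has probability at most $eT\delta_0\le\eta$ under both $\Pb$ and $\tP$.

Suppose that $G$ fails and no $B_n$ occurs, and let $n$ be the first index for which $G_n$ fails. Then $t_n<\tau$, so we must have $\|u_{t_n}\|_E>R$. It follows that $\|\zeta_{t_n}\|_E>R-1$, by \eqref{eq:lag} if $n\ge1$ and trivially if $n=0$. With \eqref{eq:R} this gives
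\begin{equation}\label{eq:rare}
 \Pb(\{\tau>T\}\setminus G)\le2\eta,\qquad\tP(G^c)\le2\eta.
\end{equation}

\smallskip
\emph{Step 4: null sets.} Let $S\subset E$ be a Borel set. By \eqref{eq:meet} and $\Pb\sim\tP$, the numbers $\Pb(G,\,u_T\in S)$ and $\tP(G,\,\zeta_T\in S)$ vanish together. If $\Pb(z_T\in S)=0$, the second vanishes, and \eqref{eq:rare} gives $\Pb(u_T\in S,\,\tau>T)\le2\eta$. If $\Pb(u_T\in S,\,\tau>T)=0$, the first vanishes, and \eqref{eq:rare} gives $\Pb(z_T\in S)=\tP(\zeta_T\in S)\le2\eta$. Since $\eta$ is arbitrary, the two measures have the same null sets.
\end{proof}

\section{The One-Step Estimate for the Burgers Equation}\label{sec:step}

We return to the solution of \eqref{eq:burgers}, and write $\Pb_{u_0}$ to indicate its initial condition.

\begin{proposition}[Short steps are good]\label{prop:step}
There is $\eps>0$ such that, for every $R$ and all sufficiently small $\delta$ depending on $R$,
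\[
 \sup_{\|u_0\|_E\le R}\Pb_{u_0}(G_{0,\delta}^c)\le\delta^4.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
First let $\frac12\le\alpha<1$. Put $\kappa=(\alpha-2\rho)/16\in(0,\frac1{16})$ and $M=\delta^{-\kappa}$. By Lemma~\ref{lem:gauss} and Markov's inequality with a high moment, for small $\delta$ the bounds
\[
 \sup_{t\le1}\|\XX_t\|_\Xc\le M,\qquad
 \|Y_\delta\|_{L^\infty}\le\delta^{\theta/2},\qquad
 \|Y_\delta\|_{H^{-\alpha}}\le\delta^{(1+\theta)/2}
\]
hold together with probability at least $1-\delta^4$. For small $\delta$ we also have $M\ge R$ and $M\delta^{(1-\rho)/2}\le c$. On this event, Lemma~\ref{lem:fixed}(3) with $b=\rho$ gives $\tau>\delta$, and
\[
 N_{0,\delta}=Y_\delta+(w_\delta-e^{-\delta A}u_0).
\]
Apply \eqref{eq:wsmall} with $r=-\rho$, and then with $r=-\rho-\frac\alpha2>-\alpha$. We obtain
\[
 \|N_{0,\delta}\|_E\lesssim\delta^{\theta/2}+\delta^{\frac{1-\rho}2-2\kappa},\qquad
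 \|N_{0,\delta}\|_{H^{-\alpha}}\lesssim\delta^{\frac12+\frac\theta2}+\delta^{\frac12+2\kappa}.
\]
So $G_{0,\delta}$ holds for any fixed $\eps<\min(\theta/2,2\kappa)$, once $\delta$ is small.

Now let $\alpha<\frac12$. Put $\kappa=(\sigma+\alpha)/16\in(0,\frac1{32})$ and $M=\delta^{-\kappa}$. For small $\delta$ we have $M\ge R$, and $\sup_{t\le1}\|Z_t\|_E\le M$ with probability at least $1-\delta^4$. On this event, the contraction described after \eqref{eq:classical} gives $\tau>\delta$ and $\sup_{t\le\delta}\|u_t\|_E\lesssim M$. Apply \eqref{eq:classical} to $N_{0,\delta}=I(u^2)_\delta$ with $r=\sigma$, and then with $r=(\sigma-\alpha)/2>-\alpha$. We obtain
\[
 \|N_{0,\delta}\|_E\lesssim\delta^{\frac12-2\kappa},\qquad
 \|N_{0,\delta}\|_{H^{-\alpha}}\lesssim\delta^{\frac12+2\kappa},
\]
so any $\eps<2\kappa$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first note that the laws of $z_t$, for all $t>0$ and all mean-zero $z_0$, are equivalent to one another. In a real eigenbasis of $A$ and $QQ^*$, the coordinates of $z_t$ are independent Gaussians. A coordinate of frequency $k$ has mean $O(e^{-tk^2/2})$ and variance $v(1-e^{-2tk^2})$, where $v\asymp k^{2\alpha-2}$ depends on neither $t$ nor $z_0$. By Kakutani's theorem, a product of laws $\mathcal N(m_i,v_i')$ is equivalent to the product of the $\mathcal N(0,v_i)$ when all variances are positive and $\sum_i\big(m_i^2/v_i+(v_i'/v_i-1)^2\big)<\infty$. This condition holds here.

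Propositions~\ref{prop:step} and~\ref{prop:solution}(3) give \eqref{eq:hyp} for every initial condition in $E$. By Theorem~\ref{thm:criterion},
\begin{equation}\label{eq:allE}
 \Pb_f(u_t\in\cdot\,,\ \tau>t)\sim\Law(z_T)\qquad\text{for all }f\in E,\ t>0.
\end{equation}
Now let $u_0\in\Cc^\gamma$. Since $\tau>0$, there is $s\in(0,T)$ with $\Pb_{u_0}(\tau>s)>0$, and $u_s\in E$ on $\{\tau>s\}$. By Proposition~\ref{prop:solution}(3), for every Borel set $S\subset E$,
\[
 \Pb_{u_0}(u_T\in S,\ \tau>T)=\EE_{u_0}\big[\one_{\{\tau>s\}}\,\Pb_{u_s}(u_{T-s}\in S,\ \tau>T-s)\big].
\]
By \eqref{eq:allE}, this vanishes if and only if $\Pb(z_T\in S)=0$. Taking $S=E$ shows that $p_T>0$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:criterion} asks that the nonlinear increment over a short step be smaller than $\delta^{1/2}$, by a power of $\delta$, in the norm set by the noise. It does not ask that this increment be the integral of a drift, or that it be independent of any part of the noise. These were the two requirements that the levels of \cite{MRS22} were designed to meet.

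The reverse absolute continuity needs no global bound for \eqref{eq:burgers}. Under $\tP$, the identity \eqref{eq:lag} keeps $u$ within distance one of an Ornstein--Uhlenbeck process at the times $t_n$, and this prevents explosion with high probability. The argument does not show that $p_T=1$. Nor does it reach $\alpha=1$, where the interval for $\rho$ in \eqref{eq:exponents} is empty.

\appendix

\section{Construction of the Gaussian Terms}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Write $Z_t=\sum_{k}Z_t^ke_k$, where $e_k(x)=e^{ikx}$. The indices $j,k,l$ always range over $\Z\setminus\{0\}$. Since $Q$ preserves the eigenspaces of $A$, the pairs $(Z^k,Z^{-k})$, $k\ge1$, are independent centered Gaussian processes. The It\^o isometry gives
\begin{equation}\label{eq:cov}
 \big|\EE Z_s^k\overline{Z_t^k}\big|\lesssim|k|^{2\alpha-2}e^{-k^2|t-s|},\qquad
 \EE|Z_t^k-Z_s^k|^2\lesssim|k|^{2\alpha}|t-s|.
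\end{equation}

\smallskip
\emph{Step 1: a single quadratic term.} With $m=k+l$, let
\[
 Y_t^{k,l}=im\int_0^te^{-m^2(t-s)}Z_s^kZ_s^l\,ds.
\]
This vanishes if $m=0$. Otherwise
\begin{equation}\label{eq:Ykl}
 \EE|Y_t^{k,l}|^2\lesssim|kl|^{2\alpha-2}\,m^2\Big(t\wedge\frac1{m^2}\Big)\Big(t\wedge\frac1{k^2+l^2}\Big).
\end{equation}
Indeed, if $|k|\ne|l|$, independence and \eqref{eq:cov} bound the left side by a constant times
\[
 |kl|^{2\alpha-2}m^2\int_0^te^{-m^2(t-s)}\int_0^te^{-(k^2+l^2)|s-s'|}\,ds'\,ds.
\]
If $k=l$, Minkowski's inequality gives the bound $|k|^{4\alpha-4}m^2(t\wedge m^{-2})^2$, and $m^2=2(k^2+l^2)$.

\smallskip
\emph{Step 2: the three series.} Let $\langle n\rangle=(1+n^2)^{1/2}$. Since $\|f\|_{-a}\lesssim\|(1+A)^{-a/2}f\|_{L^\infty}$, it suffices to prove uniform convergence on $[0,T]\times\T$ of the mollified versions of
\[
 \sum_j\langle j\rangle^{-a}Z^je_j,\qquad
 \sum_{k,l}Y^{k,l}e_{k+l},\qquad
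 \sum_{j,k,l}\langle j+k+l\rangle^{-a}Z^jY^{k,l}e_{j+k+l}.
\]
Denote a term of one of these series by $\xi_\kk(t,x)$, where $\kk$ is its list of indices, and let $K$ be the largest modulus in $\kk$. By \eqref{eq:cov}, \eqref{eq:Ykl}, H\"older's inequality and hypercontractivity, $\|\xi_\kk(t,x)\|_{L^2(\Omega)}\lesssim\omega_\kk(\alpha)$, where
\[
 \omega_j(\alpha)=\frac{|j|^{\alpha-1}}{\langle j\rangle^a},\qquad
 \omega_{k,l}(\alpha)=\frac{|kl|^{\alpha-1}}{\sqrt{k^2+l^2}},\qquad
 \omega_{j,k,l}(\alpha)=\frac{|j|^{\alpha-1}\,\omega_{k,l}(\alpha)}{\langle j+k+l\rangle^a}.
\]
Let $\Delta\xi_\kk$ be the increment of $\xi_\kk$ between two fixed points of $[0,T]\times\T$ at distance $d$. From \eqref{eq:cov} and $\partial_tY^{k,l}=-m^2Y^{k,l}+imZ^kZ^l$ we get the crude bound $\|\Delta\xi_\kk\|_{L^2(\Omega)}\lesssim K^2d^{1/2}$. Fix $\eta>0$ such that $\beta=\alpha+2\eta$ satisfies $\beta<a+\frac12$, and note that then $\beta<1$. Since $\omega_\kk(\alpha)\gtrsim K^{-3}$,
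\begin{equation}\label{eq:incr}
\begin{aligned}
 \|\Delta\xi_\kk\|_{L^2(\Omega)}&\lesssim\omega_\kk(\alpha)\min(1,K^5d^{1/2})\\
 &\le\omega_\kk(\alpha)K^\eta d^{\eta/10}\le\omega_\kk(\beta)K^{-\eta}d^{\eta/10}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: summation.} We claim that, for each of the three series and any finitely supported deterministic coefficients $c_\kk$,
\begin{equation}\label{eq:sum}
 \Big\|\sum_\kk c_\kk\Delta\xi_\kk\Big\|_{L^2(\Omega)}\lesssim d^{\eta/10}\sup_\kk|c_\kk|K^{-\eta}.
\end{equation}
Divide by the right side. By \eqref{eq:incr}, each summand then has norm $\lesssim\omega_\kk(\beta)$, and we must bound the sum by a constant. We use
\[
 S_1=\sum_k|k|^{2\beta-3},\qquad S_2=\sup_{n\in\Z}\sum_j|j|^{2\beta-2}\langle j+n\rangle^{-2a}.
\]
The first is finite because $\beta<1$. The second is finite because its summand is at most a constant times $\langle j\rangle^{-\nu}+\langle j+n\rangle^{-\nu}$, where $\nu=2-2\beta+2a>1$.

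Changing the sign of one pair $(Z^k,Z^{-k})$ does not change the law of $Z$. Two summands are therefore orthogonal in $L^2(\Omega)$ unless the same moduli occur an odd number of times in both.

Consider first the summands whose indices have distinct moduli. They fall into mutually orthogonal groups of at most $48$. The second moment of their sum is thus $\lesssim\sum_\kk\omega_\kk(\beta)^2$. As $k^2+l^2\ge|kl|$, this is at most $S_2$, $S_1^2$ and $S_1^2S_2$ for the three series respectively.

In the second series the only other nonzero summands have $k=l$, and their norms add up to $\lesssim S_1$.

In the third series, every other summand has two indices with a common modulus $n$, and one further index $q$. Divide these summands into twelve disjoint families, according to the positions and signs of such a pair. At least one of $k,l$ has modulus $n$, so
\[
 \omega_\kk(\beta)\le n^{2\beta-3}\,|q|^{\beta-1}\langle q+n'\rangle^{-a},
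\]
where $n'\in\{0,\pm2n\}$ is determined by $n$ and the family. Within a family and for fixed $n$, summands with different $|q|$ are orthogonal. Summing over $q$ by orthogonality, and then over $n$ by the triangle inequality, gives a norm $\lesssim S_1S_2^{1/2}$. This proves \eqref{eq:sum}.

\smallskip
\emph{Step 4: convergence.} All the $\xi_\kk$ vanish at $t=0$. By \eqref{eq:sum}, hypercontractivity and Kolmogorov's criterion, the space-time H\"older norm of order $\eta/20$ of $\sum c_\kk\xi_\kk$ has $L^p(\Omega)$ norm $\lesssim_p\sup|c_\kk|K^{-\eta}$. Mollification corresponds to taking for $c_\kk^\lambda$ the product of $\psi(\lambda n)$ over the entries $n$ of $\kk$, and $\sup|c_\kk^\lambda-1|K^{-\eta}\to0$ as $\lambda\to0$. The mollified series are therefore Cauchy in this H\"older norm, and their limits do not depend on $\psi$. Since $Y_0=0$, we also get the first bound in \eqref{eq:Ysmall} for $\theta\le\eta/20$.

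\smallskip
\emph{Step 5: the bound in $H^{-\alpha}$.} For fixed $m\ne0$, at most one pair with $k+l=m$ has equal moduli. Orthogonality therefore gives, uniformly in $\lambda$,
\[
 \EE\|Y_t^\lambda\|_{H^{-\alpha}}^2\lesssim\sum_{m\ne0}|m|^{-2\alpha}\sum_{k+l=m}\EE|Y_t^{k,l}|^2.
\]
Insert \eqref{eq:Ykl}, and use $|m|^{2-2\alpha}(t\wedge m^{-2})\le t^\alpha$ and $t\wedge(k^2+l^2)^{-1}\le t^{1-2a}|kl|^{-2a}$. Since $a>\alpha-\frac12$,
\[
 \EE\|Y_t^\lambda\|_{H^{-\alpha}}^2\lesssim t^{1+\alpha-2a}\Big(\sum_k|k|^{2\alpha-2-2a}\Big)^2\lesssim t^{1+\alpha-2a}.
\]
Hypercontractivity and Fatou's lemma give the second bound in \eqref{eq:Ysmall} for $\theta\le\frac\alpha2-a$.
\end{proof}

\section{Existence of the Remainder}\label{app:fixed}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
For $\delta\le1$, consider the Banach space of $w\in C((0,\delta];\Cc^\rho)$ for which
\begin{equation}\label{eq:norm}
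 [w]=\sup_{0<t\le\delta}t^{b/2}\big(\|w_t\|_{L^\infty}+t^{\rho/2}\|w_t\|_\rho\big)
\end{equation}
is finite. Let $M$ be as in (3). By \eqref{eq:heat}, $[e^{-\cdot A}u_0]\le C_0M$. Suppose that $[w]\le2C_0M$, and write the argument of $I$ in \eqref{eq:w} as $F=F^1+F^2$, where
\[
 F^1=2V+2\,w\prec X,\qquad F^2=2(Xw-w\prec X)+(Y+w)^2.
\]
By \eqref{eq:bony} and $a<\rho\le b$,
\[
 \|F_s^1\|_{-\rho}\lesssim M^2s^{-b/2},\qquad\|F_s^2\|_{L^\infty}\lesssim M^2s^{-b}.
\]
For $-1\le r\le\rho$ and $t\le\delta$, the bound \eqref{eq:heat} now gives
\begin{equation}\label{eq:duhamel}
\begin{aligned}
 \|I(F)_t\|_r&\lesssim M^2\int_0^t\Big((t-s)^{-\frac{1+r+\rho}2}s^{-\frac b2}+(t-s)^{-\frac{1+r}2}s^{-b}\Big)ds\\
 &\lesssim M^2t^{\frac{1-r}2-b}.
\end{aligned}
\end{equation}
The integrals converge because $\rho<\frac12$ and $b<1$, and the last step uses $\rho\le b$. For $r=0$ the same bound holds in $L^\infty$. Hence $[I(F)]\lesssim M^2\delta^{(1-b)/2}$.

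For two elements $w,w'$ of the ball, the difference of the corresponding functions $F$ is $2X(w-w')+(2Y+w+w')(w-w')$. The same computation bounds the norm of its image under $I$ by a constant times $M\delta^{(1-b)/2}[w-w']$. So the right side of \eqref{eq:w} is a contraction of the ball when $M\delta^{(1-b)/2}\le c$. Its fixed point satisfies \eqref{eq:wsmall} by \eqref{eq:duhamel}, and the case $r=-b$ gives continuity in $\Cc^{-b}$ at time zero. The same estimates for differences give uniqueness, and locally Lipschitz dependence on $(u_0,\XX)$.

The construction can be restarted at any positive time $s$, with data $(w_s,\XX_{s+\cdot})$ and with any $b'\in[\rho,1)$ in place of $b$. For $s$ in a bounded set, the time gained is bounded below in terms of $\|w_s\|_{-b'}$. This gives the maximal solution, the strict inequality $\tau>\delta$ in (3), and the blow-up statement (1). Finally, any interval $[0,t]$ with $t<\tau$ is covered by finitely many such steps, whose lengths can be kept fixed for all nearby data. This gives (2).
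\end{proof}

\end{document}
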